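# A Short Proof for Multi-Receiver Online Bayesian Persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multi-receiver online Bayesian persuasion, a sender repeatedly sends private signals to $n$ receivers whose types are chosen by an adversary. Castiglioni, Marchesi, Celli, and Gatti (2021) considered binary actions and a monotone submodular sender's utility. They gave a polynomial-time algorithm with $(1-\frac1e)$-regret $O(\sqrt T\,|\mathcal K^T|)$, where $\mathcal K^T$ is the set of type profiles occurring in $T$ iterations. Their proof builds an approximate projection oracle from the duals of exponential-size programs. We give a short proof that needs no such oracle. First, we show that a gradient method over *independent* signaling schemes has regret $O(n\sqrt T)$ against all schemes. Then, we remove the dependence on $n$ by *replaying* past iterations to this learner. The resulting bound, $5\sqrt{T|\mathcal K^T|}$, improves on the original one.

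## 1. Introduction

Bayesian persuasion (Kamenica and Gentzkow, 2011) asks what a *sender* who observes a state of nature should reveal to a *receiver* whose action she cares about. The answer depends on the receiver's payoffs, which the sender may not know. Castiglioni et al. (2020) therefore study a repeated game in which an adversary picks the receiver's type at each iteration.

Castiglioni et al. (2021) extend this game to many receivers with private signals, binary actions, and no externalities. Their main result (their Theorem 7) concerns a sender with monotone submodular utility. It gives a polynomial-time algorithm with $(1-\frac1e)$-regret $O(\sqrt T\,|\mathcal K^T|)$, where the hidden constant does not depend on the numbers of receivers and states. The factor $1-\frac1e$ is NP-hard to improve even offline (Babichenko and Barman, 2017).

Their proof has three layers. Gradient descent on utility vectors calls an approximate projection oracle. That oracle runs the ellipsoid method on the dual of an exponential-size quadratic program. Approximate separation for the dual is supplied by the matroid algorithm of Sviridenko et al. (2017). We show that a direct argument can replace all three layers.

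### 1.1 Original Contributions

In Section 4, we observe that persuasiveness depends only on the marginal signal distributions, which form a polytope of polynomial size. A standard gradient method on this polytope, with signals drawn independently across receivers, has $(1-\frac1e)$-regret $O(n\sqrt T)$ against every scheme, correlated or not. This does not yet imply the original theorem, because of the factor $n$.

In Section 5, we introduce the step that removes this factor. The sender records what she earned at each iteration. Whenever the learner's current scheme fails to beat that record by a small margin, she shows the iteration to the learner again, up to $M$ times. Iterations replayed $M$ times are paid for by the learner's regret *divided by $M$*. Any other iteration forces all later ones with the same type profile to earn more by the margin. This cannot happen often, since utilities lie in $[0,1]$.

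In Section 6, we combine these facts to get regret $5\sqrt{T|\mathcal K^T|}$ (Theorem 5). A variant has regret $O(\sqrt{T\min\{|\mathcal K^T|,n^2\}})$, which stays polynomial in $n$ even when exponentially many profiles occur.

Apart from elementary facts, the only result we use without proof is that an explicit convex quadratic program with rational data can be solved exactly in polynomial time (Kozlov et al., 1980). The original proof needs this as well. Proofs not given in the body are in the Appendix.

### 1.2 Related Works

Private persuasion with binary actions was studied offline by Arieli and Babichenko (2019), Babichenko and Barman (2017), and Dughmi and Xu (2017). We take from the last paper the idea of optimizing marginals and signaling independently, which gives a $(1-\frac1e)$-approximation there when types are known.

Lemma 1 and its gradient estimator are due to Zhang et al. (2022), who build on the non-oblivious local search of Filmus and Ward (2014). Inequalities of this form are the basis of the linearization framework of Pedramfar and Aggarwal (2024); see Quinn and Aggarwal (2026) for combinatorial actions. Lemma 2 is the textbook bound for follow-the-regularized-leader (Shalev-Shwartz, 2012). We reprove both lemmas and claim neither.

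Bernasconi et al. (2023) obtain regret $\sqrt{DT}$ against $D$ possible linear losses. Their method is efficient on polytopes of polynomial size, whereas the polytope of joint signaling schemes is exponentially large. Their efficient multi-receiver algorithms concern a different model, in which receivers report their types. We know of no proof of the theorem considered here other than the original one.

Reusing stored iterations is familiar from experience replay (Lin, 1992). Inner loops between iterations also appear in the approximate projections of Kakade et al. (2009) and Garber (2017). To our knowledge, the replay rule of Section 5 and its analysis are new.

## 2. Preliminaries

We use the model of Castiglioni et al. (2021). There is a set $\mathcal R$ of $n$ receivers, each choosing between actions $a_0$ and $a_1$. Receiver $r$ has a type in a set $\mathcal K_r$ of size at most $m$, and $\mathcal K:=\prod_r\mathcal K_r$ is the set of type profiles. The state $\theta$ is drawn from a known full-support prior $\mu$ on a set $\Theta$ of size $d$. In state $\theta$, receiver $r$ of type $k$ gains $u^{r,k}_\theta$ by playing $a_1$ instead of $a_0$. The sender earns $f_\theta(R)\in[0,1]$, where $R$ is the set of receivers playing $a_1$.

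A *signaling scheme* $\phi$ assigns to each state a distribution $\phi_\theta$ over signal profiles $\boldsymbol s=(s_r)_{r\in\mathcal R}$. Receiver $r$ knows $\phi$, sees only $s_r$, and best responds to the posterior.

**Assumptions.** Each $f_\theta$ is monotone non-decreasing, submodular, and given by a value oracle. As in the original theorem, $m$ is a constant. All data are rational, and running times are also polynomial in their encoding length. We treat a draw from an explicit one-dimensional distribution as an elementary operation. Using polynomially many random bits instead changes the law of a $T$-iteration run by at most $1/T$ in total variation, and hence the regret by at most $1$.

**Direct Signaling Schemes.** A scheme is *direct* if each signal $s_r$ is a subset of $\mathcal K_r$, listing the types advised to play $a_1$. Let $x_{\theta,r,s}$ be the probability that $s_r=s$ in state $\theta$. The scheme is *persuasive* if, for all $r$, $s\subseteq\mathcal K_r$, and $k\in\mathcal K_r$,

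$$
\sum_\theta\mu_\theta\,x_{\theta,r,s}\,u^{r,k}_\theta\quad
\begin{cases}\ \ge0&\text{if }k\in s,\\ \ \le0&\text{if }k\notin s.\end{cases}\tag{1}
$$

Receivers follow persuasive advice. (If indifferent receivers play $a_1$ instead, monotonicity shows that our schemes only earn more.) Under profile $\boldsymbol k$, the sender's utility is thus

$$
f(\phi,\boldsymbol k):=\mathbb E_{\theta\sim\mu,\ \boldsymbol s\sim\phi_\theta}\big[f_\theta(R^{\boldsymbol k}_{\boldsymbol s})\big],
\qquad R^{\boldsymbol k}_{\boldsymbol s}:=\{r: k_r\in s_r\}.
$$

In an arbitrary scheme, replace each signal by the set of types that answer it with $a_1$. This preserves all utilities, and (1) follows by adding the best-response inequalities of the merged signals. From now on, all schemes are therefore direct and persuasive.

**Marginals.** Let $\mathcal X$ be the set of vectors $\boldsymbol x$ that satisfy (1) and in which each $x_{\theta,r,\cdot}$ is a probability distribution. This nonempty polytope has at most $dn2^m$ variables and polynomially many constraints. It contains the marginals of every scheme. Conversely, each $\boldsymbol x\in\mathcal X$ defines a persuasive *independent scheme* $\psi_{\boldsymbol x}$, which in state $\theta$ draws the signals $s_r\sim x_{\theta,r,\cdot}$ independently.

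The probability that type $k$ of receiver $r$ plays $a_1$ in state $\theta$ is

$$
p(\boldsymbol x)_{\theta,r,k}:=\sum_{s\ni k}x_{\theta,r,s}.
$$

We equip the polytope $\mathcal P:=p(\mathcal X)$ with the inner product $\langle\boldsymbol a,\boldsymbol b\rangle:=\sum_\theta\mu_\theta\sum_{r,k}a_{\theta,r,k}b_{\theta,r,k}$ and its norm. Then $\|\boldsymbol p\|^2\le nm$ for all $\boldsymbol p\in\mathcal P$.

## 3. The Online Persuasion Problem

An adversary fixes profiles $\boldsymbol k^1,\dots,\boldsymbol k^T$ in advance. At iteration $t$, the sender commits to a scheme $\phi^t$, earns $f(\phi^t,\boldsymbol k^t)$, and observes $\boldsymbol k^t$. We write $\mathcal K^t:=\{\boldsymbol k^1,\dots,\boldsymbol k^t\}$ and $\alpha:=1-\frac1e$. The *$\alpha$-regret* is

$$
R^T_\alpha:=\alpha\max_\phi\sum_{t=1}^Tf(\phi,\boldsymbol k^t)-\mathbb E\sum_{t=1}^Tf(\phi^t,\boldsymbol k^t).
$$

Fix a scheme $\phi^\star$ attaining the maximum. It may correlate signals, and it does not depend on the algorithm's randomness. Define

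$$
\rho(\phi,\boldsymbol k):=\alpha f(\phi^\star,\boldsymbol k)-f(\phi,\boldsymbol k)\le1,
$$

so that $R^T_\alpha=\mathbb E\sum_t\rho(\phi^t,\boldsymbol k^t)$.

## 4. A Gradient Learner over Independent Schemes

### 4.1 Two Known Inequalities

Let $w:2^{\mathcal R}\to[0,1]$ be monotone and submodular, and let $\boldsymbol q\in[0,1]^{\mathcal R}$. Write $R\sim\boldsymbol q$ when $R$ contains each $r$ independently with probability $q_r$, and set $W(\boldsymbol q):=\mathbb E_{R\sim\boldsymbol q}\,w(R)$.

A *gradient sample of $w$ at $\boldsymbol q$* is the following random vector $\boldsymbol g\in[0,1]^{\mathcal R}$. Draw $z\in[0,1]$ with density $e^{z-1}/\alpha$, draw $R\sim z\boldsymbol q$, and put

$$
g_r:=w(R\cup\{r\})-w(R\setminus\{r\}).
$$

**Lemma 1** (Zhang et al., 2022). *For every $S\subseteq\mathcal R$,*

$$
\alpha\,w(S)-W(\boldsymbol q)\le\alpha\,\mathbb E\big[\boldsymbol g^\top(\boldsymbol 1_S-\boldsymbol q)\big].
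$$

The right-hand side is affine in $\boldsymbol 1_S$. Its average over a random set $S$ therefore depends only on the marginals of $S$. This is why independent schemes can compete with correlated ones.

**Lemma 2** (follow-the-regularized-leader). *Let $\gamma>0$, let $\boldsymbol g^1,\dots,\boldsymbol g^J$ be any vectors, and put $\boldsymbol G^j:=\sum_{i\le j}\boldsymbol g^i$. If $\boldsymbol p^j$ maximizes $\langle\boldsymbol G^{j-1},\boldsymbol p\rangle-\|\boldsymbol p\|^2/(2\gamma)$ over $\mathcal P$, then every $\boldsymbol p^\star\in\mathcal P$ satisfies*

$$
\sum_{j=1}^J\langle\boldsymbol g^j,\boldsymbol p^\star-\boldsymbol p^j\rangle\le\frac{\|\boldsymbol p^\star\|^2}{2\gamma}+\frac\gamma2\sum_{j=1}^J\|\boldsymbol g^j\|^2.
$$

### 4.2 The Learner

> **Algorithm 1** (learner with a budget of $N$ updates)
>
> *Initialization.* Set $\boldsymbol G\gets\boldsymbol 0$, and choose a rational $\gamma$ within a factor $2$ of $\sqrt{m/N}$.
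>
> *Current scheme.* This is $\psi_{\boldsymbol x}$, where $\boldsymbol x$ maximizes $\langle\boldsymbol G,p(\boldsymbol x)\rangle-\|p(\boldsymbol x)\|^2/(2\gamma)$ over $\mathcal X$.
>
> *Update$(\boldsymbol h)$, for a profile $\boldsymbol h\in\mathcal K$.* For each $\theta$, draw a fresh gradient sample of $f_\theta$ at $(p(\boldsymbol x)_{\theta,r,h_r})_{r\in\mathcal R}$, and add its $r$-th entry to $G_{\theta,r,h_r}$ for every $r$. Then recompute $\boldsymbol x$.

An update makes $O(nd)$ oracle calls and solves one explicit convex quadratic program. Each entry of $\boldsymbol G$ is a sum of at most $N$ differences of oracle values, so an update takes time $\mathsf{poly}(N,n,d)$.

**Theorem 3.** *Suppose Algorithm 1 is updated with profiles $\boldsymbol h^1,\dots,\boldsymbol h^J$, where $J\le N$. Whether the $j$-th update occurs, and its profile, may depend on everything that precedes it. If $\psi^j$ is the current scheme just before that update, then*

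$$
\mathbb E\sum_{j=1}^J\rho(\psi^j,\boldsymbol h^j)\le n\sqrt{mN}.
$$

*Proof.* Let $\boldsymbol p^\star,\boldsymbol p^j\in\mathcal P$ correspond to the marginals of $\phi^\star$ and $\psi^j$. Let $\boldsymbol g^j$ be the increment of $\boldsymbol G$ in update $j$. In each state it has at most $n$ nonzero entries, all in $[0,1]$, so $\|\boldsymbol g^j\|^2\le n$.

Condition on the past at the start of update $j$, write $\boldsymbol h=\boldsymbol h^j$, and fix $\theta$. Under $\psi^j$, we have $R^{\boldsymbol h}_{\boldsymbol s}\sim\boldsymbol q$ with $q_r=p^j_{\theta,r,h_r}$. Under $\phi^\star$, the set $S=R^{\boldsymbol h}_{\boldsymbol s}$ contains $r$ with probability $p^\star_{\theta,r,h_r}$. Apply Lemma 1 to $f_\theta$, and average over $S$ and over $\theta\sim\mu$. This gives

$$
\rho(\psi^j,\boldsymbol h^j)\le\alpha\,\mathbb E\big[\langle\boldsymbol g^j,\boldsymbol p^\star-\boldsymbol p^j\rangle\,\big|\,\text{past}\big].
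$$

The event $\{j\le J\}$ is determined by the same past, so we can multiply by its indicator, sum over $j\le N$, and take expectations. Lemma 2 holds in every run and bounds the result by

$$
\alpha\Big(\frac{nm}{2\gamma}+\frac{\gamma nN}{2}\Big)\le\frac54\,\alpha\,n\sqrt{mN}\le n\sqrt{mN}.\qquad\blacksquare
$$

## 5. Replaying Past Iterations

Set $M:=n^2m$ and $N:=MT$. With these values, the bound of Theorem 3 equals $M\sqrt T$. We run one copy of Algorithm 1 with budget $N$ and denote its current scheme by $\psi$.

Utilities are estimated by sampling. Let $\hat f(\psi,\boldsymbol k)\in[0,1]$ be the mean of $L:=(N+1)T^2$ fresh samples of $f_\theta(R^{\boldsymbol k}_{\boldsymbol s})$, with $\theta\sim\mu$ and $\boldsymbol s\sim\psi_\theta$. An estimate is computed when first needed and is *reused until the next update*.

> **Algorithm 2** (replay)
>
> For $t=1,\dots,T$:
>
> 1. Commit to $\phi^t:=\psi$ and observe $\boldsymbol k^t$.
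> 2. Store the record $v_t:=\hat f(\psi,\boldsymbol k^t)$, the margin $\eta_t:=\sqrt{|\mathcal K^t|/T}$, and a counter $c_t:=0$.
> 3. While some $\tau\le t$ has $c_\tau<M$ and $\hat f(\psi,\boldsymbol k^\tau)\le v_\tau+\eta_\tau$, *replay* one such $\tau$: call Update$(\boldsymbol k^\tau)$ and increase $c_\tau$ by $1$.

Each iteration is replayed at most $M$ times. A run therefore makes at most $N$ updates and computes at most $(N+1)T$ estimates, so it takes time $\mathsf{poly}(T,n,d)$ in total.

Let $\delta$ be the largest absolute error of an estimate during the run. Given the past, each estimate has mean squared error at most $1/(4L)$. Bounding the largest squared error by the sum of all of them gives $\mathbb E\,\delta^2\le(N+1)T/(4L)=1/(4T)$. Hence

$$
\mathbb E\,\delta\le\frac1{2\sqrt T}.\tag{2}
$$

Call iteration $\tau$ *open* if $c_\tau<M$ at the end of the run.

**Lemma 4.** *In every run, at most $2\sqrt{T|\mathcal K^T|}$ iterations are open.*

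*Proof.* Let $\boldsymbol k$ be the $i$-th distinct profile to appear, and let $\tau_1<\dots<\tau_\ell$ be the open iterations with this profile. Their margins are at least $\sqrt{i/T}$. Since $c_{\tau_a}<M$ throughout, every exit from the while loop, from iteration $\tau_a$ onward, happens with

$$
\hat f(\psi,\boldsymbol k)>v_{\tau_a}+\sqrt{i/T}.
$$

At the exit just before iteration $\tau_{a+1}$, the left-hand side is the estimate that becomes $v_{\tau_{a+1}}$. At the final exit, it is at most $1$. As $v_{\tau_1}\ge0$, chaining these inequalities gives $\ell\sqrt{i/T}<1$. The number of open iterations is thus at most $\sum_{i=1}^{|\mathcal K^T|}\sqrt{T/i}\le2\sqrt{T|\mathcal K^T|}$. $\blacksquare$

## 6. The Regret Bound for Submodular Sender's Utilities

We can now prove Theorem 7 of Castiglioni et al. (2021), with $\sqrt{|\mathcal K^T|}$ in place of $|\mathcal K^T|$.

**Theorem 5.** *If every $f_\theta$ is monotone and submodular, then Algorithm 2 has per-iteration running time $\mathsf{poly}(T,n,d)$ and*

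$$
R^T_{1-\frac1e}\le5\sqrt{T\,|\mathcal K^T|}.
$$

*In particular, its $(1-\frac1e)$-regret is $O(\sqrt T\,|\mathcal K^T|)$ with an absolute constant.*

*Proof.* The running time was bounded in Section 5. Let $U_t$ be the set of updates that replay iteration $t$. For $j\in U_t$, we have $\boldsymbol h^j=\boldsymbol k^t$, and the test in step 3 gives $f(\psi^j,\boldsymbol k^t)\le f(\phi^t,\boldsymbol k^t)+\eta_t+2\delta$. Equivalently,

$$
\rho(\phi^t,\boldsymbol k^t)\le\rho(\psi^j,\boldsymbol h^j)+\eta_t+2\delta.
$$

Split $\rho(\phi^t,\boldsymbol k^t)$ into $M$ equal shares. Bound $|U_t|$ of them by this inequality and the others by $\rho\le1$. The latter shares exist only if $t$ is open, so

$$
\rho(\phi^t,\boldsymbol k^t)\le\frac1M\sum_{j\in U_t}\rho(\psi^j,\boldsymbol h^j)+\eta_t+2\delta+\mathbb I\{t\text{ is open}\}.
$$

The sets $U_t$ partition the updates. Sum over $t$ and take expectations. The four terms are bounded by Theorem 3, the definition of $\eta_t$, inequality (2), and Lemma 4, respectively:

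$$
R^T_\alpha\le\frac{M\sqrt T}{M}+\sqrt{T|\mathcal K^T|}+\sqrt T+2\sqrt{T|\mathcal K^T|}\le5\sqrt{T|\mathcal K^T|}.\qquad\blacksquare
$$

When many profiles occur, the sender can simply stop replaying.

**Corollary 6.** *Under the same assumptions, an algorithm with per-iteration running time $\mathsf{poly}(T,n,d)$ achieves*

$$
R^T_{1-\frac1e}\le6\sqrt{T\min\{|\mathcal K^T|,\,n^2m\}}.
$$

Our schemes are described by their marginals and can be sampled efficiently. The original algorithm instead lists a polynomial number of signal profiles with their probabilities. That output format is available at no cost in regret.

**Proposition 7.** *Theorem 5 and Corollary 6 remain true if each $\phi^t$ must be listed explicitly, with at most $n2^m$ signal profiles per state.*

## Appendix A. Proofs Omitted from Section 4

*Proof of Lemma 1.* Put $H(z):=W(z\boldsymbol q)$. Since $W$ is multilinear, $\mathbb E[g_r\mid z]=\partial_rW(z\boldsymbol q)$, and so $\mathbb E[\boldsymbol g^\top\boldsymbol q\mid z]=H'(z)$. By monotonicity and submodularity,

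$$
\boldsymbol g^\top\boldsymbol 1_S\ge\sum_{r\in S\setminus R}\big(w(R\cup\{r\})-w(R)\big)\ge w(R\cup S)-w(R)\ge w(S)-w(R).
$$

Thus $\mathbb E[\boldsymbol g^\top\boldsymbol 1_S\mid z]\ge w(S)-H(z)$. Integrating over $z$,

$$
\alpha\,\mathbb E\big[\boldsymbol g^\top(\boldsymbol 1_S-\boldsymbol q)\big]
\ge\int_0^1e^{z-1}\big(w(S)-H(z)-H'(z)\big)\,dz
=\alpha\,w(S)-\big[e^{z-1}H(z)\big]_0^1 .
$$

The claim follows because $H(1)=W(\boldsymbol q)$ and $H(0)\ge0$. $\blacksquare$

*Proof of Lemma 2.* Let $V_j:=\max_{\boldsymbol p\in\mathcal P}\{\langle\boldsymbol G^j,\boldsymbol p\rangle-\|\boldsymbol p\|^2/(2\gamma)\}$. For every $\boldsymbol p\in\mathcal P$, first-order optimality of $\boldsymbol p^j$ gives

$$
\langle\boldsymbol G^{j-1},\boldsymbol p\rangle-\frac{\|\boldsymbol p\|^2}{2\gamma}\le V_{j-1}-\frac{\|\boldsymbol p-\boldsymbol p^j\|^2}{2\gamma}.
$$

Add the inequality $\langle\boldsymbol g^j,\boldsymbol p\rangle\le\langle\boldsymbol g^j,\boldsymbol p^j\rangle+\frac\gamma2\|\boldsymbol g^j\|^2+\frac1{2\gamma}\|\boldsymbol p-\boldsymbol p^j\|^2$ and maximize over $\boldsymbol p$. This yields

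$$
V_j\le V_{j-1}+\langle\boldsymbol g^j,\boldsymbol p^j\rangle+\frac\gamma2\|\boldsymbol g^j\|^2.
$$

Sum over $j$, and use $V_0\le0$ and $V_J\ge\langle\boldsymbol G^J,\boldsymbol p^\star\rangle-\|\boldsymbol p^\star\|^2/(2\gamma)$. $\blacksquare$

## Appendix B. Proofs Omitted from Section 6

*Proof of Corollary 6.* Let $t_0$ be the first iteration with $|\mathcal K^{t_0}|=M$, or $t_0:=T$ if there is none. Run Algorithm 2 through iteration $t_0$. The proofs of Lemma 4 and Theorem 5, with the run stopped at $t_0$, give

$$
\mathbb E\sum_{t\le t_0}\rho(\phi^t,\boldsymbol k^t)\le5\sqrt{T|\mathcal K^{t_0}|}=5\sqrt{T\min\{|\mathcal K^T|,M\}}.
$$

If iterations remain, then $|\mathcal K^T|\ge M$. Play the current scheme of a fresh copy of Algorithm 1 with budget $T$, updating it once with each observed profile. By Theorem 3, this adds at most $n\sqrt{mT}=\sqrt{TM}$. $\blacksquare$

*Proof of Proposition 7.* We use random shifts, in the manner of Cranley and Patterson (1976). Suppose the algorithm is about to commit to $\psi_{\boldsymbol x}$. For each $\theta$ and $r$, cut the circle $\mathbb R/\mathbb Z$ into arcs of lengths $x_{\theta,r,s}$, one for each signal $s$. Draw independent uniform shifts $\omega_r$, and commit instead to the following scheme. In state $\theta$, draw one uniform point $\xi$ and send each receiver $r$ the signal whose arc contains $\xi+\omega_r$.

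For every choice of shifts, this scheme has marginals $\boldsymbol x$ and is therefore persuasive. In each state, the signal profile changes at no more than $n2^m$ values of $\xi$, so the scheme can be listed as required.

When the shifts are random, the points $\xi+\omega_r$ are independent and uniform. The expected utility under any profile $\boldsymbol k$ is thus $f(\psi_{\boldsymbol x},\boldsymbol k)$. All internal computations still use $\psi_{\boldsymbol x}$, and the profiles are fixed in advance, so the regret is unchanged. $\blacksquare$
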